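\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S^{N-1}}
\newcommand{\dn}{\partial_\nu}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}

\title[Infinitely many Dirichlet multiplicities]{Prescribing Infinitely Many Dirichlet Eigenvalue Multiplicities on Euclidean Domains}
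\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N\ge3$. Chen, Long and Zhang recently showed that every finite list $1,m_1,\ldots,m_\ell$ occurs as the multiplicities of the lowest Dirichlet eigenvalues of a smooth strictly star-shaped domain in $\R^N$. We prove the same for every infinite sequence, on an unbounded domain. We also show that every sequence $1,m_1,m_2,\ldots$ is the complete list of multiplicities of a smooth domain with discrete spectrum. A bounded domain, smooth away from one point, suffices if $\sum_j(m_j-1)/(m_1+\cdots+m_j)<\infty$. Star-shapedness and discreteness cannot in general be had together, because star-shaped domains satisfy $\lambda_{k+1}/\lambda_k\le1+C_Nk^{-2/(3N)}$. Finally, we prescribe the values of finitely many Dirichlet eigenvalues up to the Ashbaugh--Benguria ratio.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

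For a connected open set $\Omega\subset\R^N$, bounded or not, let
\[
\lambda_1(\Omega)\le\lambda_2(\Omega)\le\lambda_3(\Omega)\le\cdots
\]
be the min--max values of the Dirichlet Laplacian. Given positive integers $m_1,m_2,\ldots$, put $s_0=1$ and $s_j=1+m_1+\cdots+m_j$. We say that $\Omega$ \emph{realizes} the sequence $(m_j)_{j\ge1}$ if there are numbers $\mu_j$ with
\begin{equation}\label{eq:realize}
\lambda_1(\Omega)=\mu_0<\mu_1<\mu_2<\cdots,
\qquad \lambda_k(\Omega)=\mu_j\quad\text{for }s_{j-1}<k\le s_j .
\end{equation}
By the min--max principle, the $\mu_j$ are then all the eigenvalues below the essential spectrum, and their multiplicities are $1,m_1,m_2,\ldots$. The spectrum is discrete if and only if $\mu_j\to\infty$.

Which multiplicities can occur? This is well understood for finitely many eigenvalues. Colin de Verdi\`ere \cite{CdV} prescribed any finite initial part of the Neumann spectrum on domains of dimension $N\ge3$. On bounded plane domains there are restrictions: Nadirashvili \cite{Nad} bounded the multiplicity of $\lambda_k$ by $2k-1$, and Chen, Long and Zhang \cite{CLZ2} recently obtained the sharp bound $\max\{k,3\}$ for $k\ge2$. Hassannezhad, Kokarev and Polterovich \cite{HKP} asked whether Dirichlet multiplicities are bounded in terms of the index and the dimension when $N\ge3$. The following theorem shows that they are not. Let $\mathcal D_N$ be the class of bounded smooth strictly star-shaped domains
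\begin{equation}\label{eq:star}
\Omega=\{r\theta:\theta\in\Sph,\ 0\le r<R(\theta)\},
\end{equation}
where the radial function $R$ is smooth and positive.

\begin{Theorem}[Chen--Long--Zhang {\cite[Theorem 1.1]{CLZ}}]\label{thm:CLZ}
Let $N\ge3$. For any positive integers $m_1,\ldots,m_\ell$, there is $\Omega\in\mathcal D_N$ whose lowest $\ell+1$ distinct Dirichlet eigenvalues have multiplicities $1,m_1,\ldots,m_\ell$.
\end{Theorem}

Infinite sets of spectral data have been prescribed in other settings, such as essential spectra of Neumann Laplacians \cite{HSS} and spectra of singular Schr\"odinger operators on an interval \cite{BK}. We know of no result that prescribes an arbitrary infinite list of Dirichlet multiplicities on a connected domain. Our first theorem extends Theorem~\ref{thm:CLZ} to $\ell=\infty$.

\begin{theorem}\label{thm:star}
Let $N\ge3$. Every sequence $(m_j)_{j\ge1}$ of positive integers is realized by a smooth strictly star-shaped domain. More precisely, the domain has the form \eqref{eq:star}, where $R:\Sph\to(0,\infty]$ is continuous, infinite at one point, and smooth elsewhere.
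\end{theorem}

The $\ell$-th stage of the construction belongs to $\mathcal D_N$, so we also obtain a new proof of Theorem~\ref{thm:CLZ}. The domain in Theorem~\ref{thm:star} may have essential spectrum above the prescribed eigenvalues. The next theorem controls the whole spectrum. It shows that, for $N\ge3$, the simplicity of $\lambda_1$ is the only restriction on the multiplicities of a domain with discrete spectrum.

\begin{theorem}\label{thm:discrete}
Let $N\ge3$, and let $(m_j)_{j\ge1}$ be any sequence of positive integers.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The sequence is realized by a smooth domain with discrete spectrum, which is the image of a half-space under a diffeomorphism of $\R^N$.
\item If
\begin{equation}\label{eq:sum}
\sum_{j=1}^\infty\frac{m_j-1}{s_j}<\infty,
\end{equation}
then it is realized by a bounded domain. This domain is the image of a ball under a homeomorphism of $\R^N$ which is a diffeomorphism away from one boundary point.
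\end{enumerate}
\end{theorem}

Some condition is needed in (ii). On a bounded domain, Weyl's law forces the multiplicity of $\lambda_k$ to be $o(k)$, that is, $m_j=o(s_j)$. Part (ii) shows that this bound cannot be improved.

\begin{corollary}\label{cor:weyl}
Let $N\ge3$ and $0<\eps_k\to0$. There is a bounded domain in $\R^N$, homeomorphic to a ball, on which $\lambda_k$ has multiplicity at least $\eps_kk$ for infinitely many $k$.
\end{corollary}

It is natural to ask for one domain with the properties of both Theorem~\ref{thm:star} and Theorem~\ref{thm:discrete}(i). The following universal inequality rules this out.

\begin{theorem}\label{thm:gap}
Let $N\ge3$. Every star-shaped open set $\Omega\subset\R^N$ satisfies
\[
\lambda_{k+1}(\Omega)\le\bigl(1+C_Nk^{-\frac2{3N}}\bigr)\lambda_k(\Omega),\qquad k\ge1 .
\]
Consequently, if $\sum_js_j^{-2/(3N)}<\infty$, then no star-shaped domain with discrete spectrum realizes $(m_j)$.
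\end{theorem}

\begin{remark}
The sequence $m_j=2^j$ is thus realized neither by a bounded domain nor by a star-shaped domain with discrete spectrum. In this sense Theorems~\ref{thm:star} and~\ref{thm:discrete}(i) are best possible. For bounded domains we do not obtain a classification, since a gap remains between \eqref{eq:sum} and $m_j=o(s_j)$.
\end{remark}

The method also prescribes numerical values, which Theorem~\ref{thm:CLZ} does not. Let $\B$ be the unit ball and $\Lambda_N=\lambda_2(\B)/\lambda_1(\B)$.

\begin{theorem}\label{thm:values}
Let $N\ge3$ and $0<a_1<a_2\le\cdots\le a_k<\Lambda_Na_1$. There is a smooth bounded domain $\Omega\subset\R^N$, with closure diffeomorphic to $\overline\B$, such that $\lambda_i(\Omega)=a_i$ for $i\le k$ and $\lambda_{k+1}(\Omega)>a_k$.
\end{theorem}

The constant $\Lambda_N$ is optimal, by the Ashbaugh--Benguria inequality $\lambda_2\le\Lambda_N\lambda_1$ \cite{AB}.

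The paper is organized as follows. Section~\ref{sec:ideas} explains the ideas and their origins. Section~\ref{sec:stable} introduces the stability property on which both constructions rest. Theorem~\ref{thm:star} is proved in Section~\ref{sec:cones}. Section~\ref{sec:surgery} develops two local operations, which give Theorems~\ref{thm:discrete} and~\ref{thm:values} in Section~\ref{sec:finish}. Theorem~\ref{thm:gap} is proved in Section~\ref{sec:gap}. The standard facts (A1)--(A5) used throughout are stated in Appendix~\ref{sec:app}.

\textbf{Notation}: From now on $N\ge3$. A domain is a connected open set, $\nu$ is the outward normal, and $\B_r=r\B$. Functions are extended by zero to $\R^N$. We write
\[
q_\lambda(u,v)=\int(\nabla u\cdot\nabla v-\lambda uv)\,dx,\qquad q_\lambda(u)=q_\lambda(u,u),
\]
integrating over the domain of the functions. The operator $T_\Omega=(-\Delta^D_\Omega+1)^{-1}$ is extended by zero to $L^2(\R^N)$. For open sets contained in a fixed ball, $\Omega_n\to\Omega$ means $\|T_{\Omega_n}-T_\Omega\|\to0$.

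\section{The finite construction and ideas of our proof}\label{sec:ideas}

The proof of Theorem~\ref{thm:CLZ} in \cite{CLZ} fixes all multiplicities at once. A weighted complete graph is modelled by a Schr\"odinger operator on a ball, a large constant is added to the potential, and the result is imitated by radial cuts. The constant and the cuts depend on the whole list, so the domain for a longer list need not be close to the domain for a shorter one. We instead add eigenvalues successively, without moving those already in place.

\textbf{Step 1: Stability.} We carry a transversality property through the induction. It lets us cancel exactly the effect of a small surgery on the first $k$ eigenvalues. This is the strong Arnold hypothesis of Colin de Verdi\`ere \cite{CdV2}, imposed on several eigenvalues simultaneously. Its matrix version is the strong spectral property, and Proposition~\ref{prop:insert} below is an analogue for domains of the Augmentation Lemma of Barrett et al.\ \cite{BBF}.

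\textbf{Step 2: Conical rooms.} To create an eigenvalue $\mu$ of multiplicity $m$ on a star-shaped domain, we attach $m$ long cones that resonate at $\mu$. They interact through the Dirichlet-to-Neumann kernel of the old domain. For $\mu$ slightly above an eigenvalue this kernel takes both signs, so the interactions can be made to vanish. We shape the ground states of the cross-sections by perforating them, which is a variant of the radial cuts of \cite{CLZ}.

\textbf{Step 3: Splitting and inserting.} A long cone brings many eigenvalues just above $\mu$, and these may accumulate. For a discrete spectrum we use balls as rooms, and we must also incorporate every eigenvalue of the old domain. We first make the next old eigenvalue simple by attaching a long coiled tail, suggested by an example of Cranston and McConnell \cite{CM}. We then raise its multiplicity by one at a time, joining a ball through several tubes whose couplings cancel.

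\textbf{Step 4: The limit.} As in other constructions with infinitely many rooms \cite{HSS,KL}, each surgery is much smaller than the preceding ones. The $j$-th level uses $m_j$ eigenvalues but only $m_j-1$ new balls. This forces $\mu_j\to\infty$.

\section{Stable domains and exact correction}\label{sec:stable}

Let $\Omega$ be a bounded open set with eigenvalues $\lambda_a=\lambda_a(\Omega)$ and orthonormal eigenfunctions $u_a$. Assume that $\lambda_k<\lambda_{k+1}$. Let $\mathcal S$ be the space of symmetric $k\times k$ matrices $p$ with $p_{ab}=0$ whenever $\lambda_a\ne\lambda_b$. For $X\in C_c^\infty(\R^N;\R^N)$, define $\mathcal H_\Omega(X)\in\mathcal S$ by
\begin{equation}\label{eq:H}
\mathcal H_\Omega(X)_{ab}=\int_\Omega(\nabla u_a\cdot\nabla u_b-\lambda_au_au_b)\operatorname{div}X-\nabla u_a\cdot(DX+DX^T)\nabla u_b\,dx
\end{equation}
when $\lambda_a=\lambda_b$. This is the derivative at $\tau=0$ of the form $q_{\lambda_a}$ pulled back by $\id+\tau X$. If $\partial\Omega$ is smooth near the support of $X$, integration by parts gives Hadamard's formula
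\begin{equation}\label{eq:Hadamard}
\mathcal H_\Omega(X)_{ab}=-\int_{\partial\Omega}\dn u_a\,\dn u_b\;X\cdot\nu\,dS .
\end{equation}

\begin{definition}
The set $\Omega$ is \emph{$k$-stable} if $\lambda_k<\lambda_{k+1}$ and $\mathcal H_\Omega$ maps onto $\mathcal S$. A \emph{correcting family} is a linear map $p\mapsto X_p$ with $\mathcal H_\Omega(X_p)=p$. We write $\Psi_p=\id+X_p$.
\end{definition}

By \eqref{eq:Hadamard}, a smooth $\Omega$ with $\lambda_k<\lambda_{k+1}$ is $k$-stable exactly when the products
\begin{equation}\label{eq:products}
\dn u_a\,\dn u_b,\qquad a\le b\le k,\quad\lambda_a=\lambda_b,
\end{equation}
are linearly independent on $\partial\Omega$. Any bases of the eigenspaces may be used here. In particular, a ball is $1$-stable. Independence is detected at finitely many boundary points, which we call \emph{test points}. They can be chosen outside any given finite set, and the fields $X_p$ can be supported in any neighborhood of them.

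We next describe the eigenvalues of nearby sets by a matrix. Choose $f_a\in C_c^\infty(\Omega)$ with $\langle f_a,u_b\rangle=\delta_{ab}$ for $a,b\le k$. Given an open set $\Omega'$ and $a\le k$, we seek $v_a\in H_0^1(\Omega')$ and numbers $M_{ab}$ such that
\begin{equation}\label{eq:Grushin}
q_{\lambda_a}(v_a,\varphi)=\sum_bM_{ab}\langle f_b,\varphi\rangle\quad\text{for all }\varphi\in H_0^1(\Omega'),
\qquad\langle v_a,f_b\rangle=\delta_{ab}.
\end{equation}
Here $b$ runs over the indices with $\lambda_b=\lambda_a$. The first equation reads
\[
v_a-(\lambda_a+1)T_{\Omega'}v_a-\sum_bM_{ab}T_{\Omega'}f_b=0 .
\]
Thus \eqref{eq:Grushin} is a Fredholm system of index zero which depends continuously on $T_{\Omega'}$. For $\Omega'=\Omega$ the homogeneous system has only the zero solution, as one sees by taking $\varphi=u_b$. Hence, for $\Omega'$ near $\Omega$, there is a unique solution, and it is continuous in $\Omega'$. The continuity of $v_a$ holds in $H^1$, because the energies converge.

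Since $M_{ab}=q_{\lambda_a}(v_a,v_b)$, we obtain a matrix $M(\Omega')\in\mathcal S$. At $\Omega'=\Omega$ we have $v_a=u_a$ and $M=0$. If $M(\Omega')=0$, the $v_a$ are linearly independent eigenfunctions. Since $\lambda_{k+1}(\Omega')>\lambda_k$ for $\Omega'$ near $\Omega$, it follows that
\begin{equation}\label{eq:Mzero}
M(\Omega')=0\quad\Longrightarrow\quad\lambda_a(\Omega')=\lambda_a(\Omega)\quad\text{for all }a\le k .
\end{equation}
For $\Omega'=\Psi_p(\Omega)$, pull \eqref{eq:Grushin} back to $\Omega$. The coefficients are then smooth in $p$. When we differentiate $M_{ab}=q_{\lambda_a}(v_a,v_b)$ at $p=0$, the derivatives of $v_a$ and $v_b$ drop out, because $q_{\lambda_a}(u_a,\cdot)=0$. Therefore
\begin{equation}\label{eq:Mlinear}
M(\Psi_p(\Omega))=\mathcal H_\Omega(X_p)+o(|p|)=p+o(|p|).
\end{equation}

\begin{lemma}\label{lem:correct}
Let $\Omega$ be $k$-stable with correcting family $X_p$, and let $\Omega_n\to\Omega$. There are $p_n\to0$ such that, for large $n$, the set $\Psi_{p_n}(\Omega_n)$ is $k$-stable and has the same first $k$ eigenvalues as $\Omega$. Its map $\mathcal H$ is already onto on the fields $X_p$.
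\end{lemma}

\begin{proof}
Fix a small $r>0$. By \eqref{eq:Mlinear} and (A2), for large $n$ the map $p\mapsto p-M(\Psi_p(\Omega_n))$ is continuous and sends $\{|p|\le r\}$ into itself. Brouwer's theorem gives a zero of $M$. Letting $r\to0$ slowly, we obtain $p_n\to0$, and \eqref{eq:Mzero} applies. The eigenfunctions $v_a$ converge to $u_a$ in $H^1$. Hence the matrices \eqref{eq:H} formed with them converge, which gives the remaining assertions.
\end{proof}

\begin{remark}\label{rem:forms}
The same proof applies to more general forms. Suppose that, for each $\lambda$ in a finite set, we have closed forms $q_\lambda^{n,p}$, $n\le\infty$, which are uniformly bounded below. Suppose that their resolvents are compact, norm continuous in $p$, and converge in norm as $n\to\infty$, uniformly in $p$. Define $M$ by \eqref{eq:Grushin}, using bases of the null spaces of the forms $q_\lambda^{\infty,0}$. If $M=p+o(|p|)$ for the forms $q^{\infty,p}_\lambda$, then there are $p_n\to0$ such that each $q_\lambda^{n,p_n}$ has the same index and nullity as $q_\lambda^{\infty,0}$, and its null vectors $v_a$ converge in $L^2$.
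\end{remark}

\section{Conical rooms and star-shaped domains}\label{sec:cones}

The following proposition is the inductive step for Theorem~\ref{thm:star}.

\begin{proposition}\label{prop:cones}
Let $\Omega\in\mathcal D_N$ be $k$-stable, and suppose that its radial function $R$ is constant on an open cap $\Sigma\subset\Sph$. Let $m\ge1$. There are a number $\mu>\lambda_k(\Omega)$ and $(k+m)$-stable domains $\Omega_n\in\mathcal D_N$ whose first $k+m$ eigenvalues are
\[
\lambda_1(\Omega),\ldots,\lambda_k(\Omega),\mu,\ldots,\mu .
\]
Their radial functions have the form $R_n=e^{\xi_n}\widetilde R_n$, where $\xi_n\to0$ in $C^\infty(\Sph)$, $\widetilde R_n\ge R$, and $\widetilde R_n=R$ outside $\Sigma$. Moreover, $R_n$ equals a constant $\rho_n\to\infty$ on some cap $\Sigma_n\Subset\Sigma$.
\end{proposition}

By scaling we may assume that $R=1$ on $\Sigma$, so that $\Sigma\subset\partial\Omega$. We shrink $\Sigma$ so that a set of test points of $\Omega$ lies outside $\overline\Sigma$.

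\subsection{Boundary data that do not interact}

Let $\lambda_k<\mu<\lambda_{k+1}$, and let $G_\mu$ be the Dirichlet Green function of $-\Delta-\mu$ on $\Omega$. If $(-\Delta-\mu)g=0$ in $\Omega$ and $g=h$ on $\partial\Omega$, then
\begin{equation}\label{eq:DtN}
-\dn g(y)=\int_{\partial\Omega}K(y,y')h(y')\,dS(y'),\qquad y\notin\operatorname{supp}h,
\end{equation}
where $K=\dn\partial_{\nu'}G_\mu$ is symmetric and smooth off the diagonal. The Dirichlet-to-Neumann map is a classical pseudodifferential operator with principal symbol $|\xi|$ (see \cite[Chapter 7]{Taylor}). Hence, for fixed $\mu$ and some $c_N>0$,
\begin{equation}\label{eq:Ksing}
K(y,y')=c_N|y-y'|^{-N}+O(|y-y'|^{1-N}).
\end{equation}
On the other hand, the pole of the resolvent gives, for fixed $y\ne y'$,
\[
(\mu-\lambda_k)K(y,y')\longrightarrow-\sum_{\lambda_a=\lambda_k}\dn u_a(y)\,\dn u_a(y')\qquad(\mu\downarrow\lambda_k).
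\]
By unique continuation, $\dn u_k$ is nonzero at some point of $\Sigma$. The last sum is positive for $y,y'$ near that point. We can therefore fix distinct points $a_1,\ldots,a_m\in\Sigma$, and then $\mu$, such that
\begin{equation}\label{eq:Kneg}
K(a_i,a_l)<0\qquad(i\ne l).
\end{equation}

\begin{lemma}\label{lem:data}
There are smooth domains $\omega_1,\ldots,\omega_m\Subset\Sigma$ with disjoint closures, and functions $h_i\in C^\infty(\overline{\omega_i})$ of unit $L^2$ norm, with the following properties. Each $h_i$ is positive in $\omega_i$ and agrees near $\partial\omega_i$ with a first Dirichlet eigenfunction of $\omega_i$. If $g_i$ solves $(-\Delta-\mu)g_i=0$ in $\Omega$ with boundary values $h_i$, extended by zero, then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $q_\mu(g_i,g_l)=0$ for $i\ne l$;
\item the products \eqref{eq:products} and the products $\dn g_i\,\dn g_l$, $i\le l$, are together linearly independent on $\partial\Omega\setminus\bigcup_i\overline{\omega_i}$.
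\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\tau_*>\max_{i\ne l}|K(a_i,a_l)|$. For small $\delta$ and each $l$, choose points $z_{il}\in\Sigma$, $i>l$, whose distances from $a_l$ and from each other are comparable to $\delta$. For parameters $\tau_{il}\in[0,\tau_*]$, define the positive measures
\[
\sigma_i=\delta_{a_i}+\sum_{l<i}\frac{\tau_{il}}{K(z_{il},a_l)}\,\delta_{z_{il}} .
\]
By \eqref{eq:Ksing}, the weights in the sum are $O(\delta^N)$, and for $i>l$,
\begin{equation}\label{eq:Miranda}
\iint K\,d\sigma_i\,d\sigma_l=K(a_i,a_l)+\tau_{il}+O(\delta^N).
\end{equation}
Using \eqref{eq:Kneg}, fix $\delta$ so that this is negative when $\tau_{il}=0$ and positive when $\tau_{il}=\tau_*$.

Next choose further distinct points $y_{il}\in\Sigma$, $l\ne i$, with $y_{il}$ very close to $a_l$. Only $\sigma_l$ has an atom at $a_l$. So, by \eqref{eq:Ksing}, we can arrange that for each $i$ and all $\tau$ the matrix
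\begin{equation}\label{eq:dominant}
\Bigl(\int K(y_{il},\cdot)\,d\sigma_{l'}\Bigr)_{l,l'\ne i}
\end{equation}
is strictly diagonally dominant. Since $\dim\Sigma\ge2$, compactly supported diffeomorphisms of $\Sigma$ act transitively on tuples of distinct points. Applying one to $m$ disjoint small caps, we obtain smooth domains $\omega_i$ with disjoint closures such that $a_i,z_{il}\in\omega_i$ and $y_{il}\in\partial\omega_i$.

Define $h_i$ by replacing each Dirac mass in $\sigma_i$ with a narrow nonnegative bump in $C_c^\infty(\omega_i)$ of the same mass, and adding a small positive first eigenfunction of $\omega_i$. The signs in \eqref{eq:Miranda} and the dominance in \eqref{eq:dominant} persist. By \eqref{eq:DtN}, we have $q_\mu(g_i,g_l)=-\iint Kh_ih_l$ for $i\ne l$. The Poincar\'e--Miranda theorem now gives $\tau$ for which (a) holds. By \eqref{eq:dominant}, the functions $\dn g_l$, $l\ne i$, are linearly independent on $\partial\omega_i$. Both properties survive normalization of the $h_i$.

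To prove (b), suppose that
\[
Q+\sum_{i,l}\kappa_{il}\,\dn g_i\,\dn g_l=0\qquad\text{on }\partial\Omega\setminus\bigcup_i\overline{\omega_i},
\]
where $Q$ is a combination of the products \eqref{eq:products} and $\kappa$ is symmetric. Let $y$ tend to a point $y_0\in\partial\omega_i$ from outside $\overline{\omega_i}$. Hopf's lemma gives $h_i\ge c\dist(\cdot,\partial\omega_i)$, so $\int h_i(y')|y_0-y'|^{-N}dS=\infty$. By \eqref{eq:DtN}, \eqref{eq:Ksing} and Fatou's lemma, $\dn g_i(y)\to-\infty$. All the other normal derivatives are continuous at $y_0$. It follows first that $\kappa_{ii}=0$, and then that $\sum_{l\ne i}\kappa_{il}\dn g_l(y_0)=0$. As $y_0$ and $i$ are arbitrary, $\kappa=0$. Then $Q$ vanishes at the test points, so its coefficients vanish.
\end{proof}

Put $\beta_i=-q_\mu(g_i)$. On $\mathcal V=H_0^1(\Omega)\oplus\operatorname{span}\{g_1,\ldots,g_m\}$ consider the form
\[
q^\sharp(v)=q_\mu(v)+\sum_i\beta_i\langle v,h_i\rangle_{L^2(\Sigma)}^2 .
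\]
By (a), $q^\sharp(v_0+\sum c_ig_i)=q_\mu(v_0)$ for $v_0\in H_0^1(\Omega)$. Thus $q^\sharp$ has index $k$, and its null space is spanned by $g_1,\ldots,g_m$. We now approximate this form by attaching cones.

\subsection{Calibrated cones}

We use the following theorem of Dal Maso and Malusa \cite{DM}. Let $L$ be a symmetric uniformly elliptic operator in divergence form on a bounded open set $\omega\subset\R^d$, $d\ge2$, and let $0\le W\in L^\infty(\omega)$. Then there are open subsets of $\omega$ such that, for every $f\in H^{-1}(\omega)$, the solutions of their Dirichlet problems $Lu=f$ converge weakly in $H_0^1(\omega)$ to the solution of $Lu+Wu=f$. By compactness, the resolvents converge in norm. In a chart, this applies to the Laplacian on $\omega_i\subset\Sph$.

\begin{lemma}\label{lem:cone}
Fix $i$ and omit it from the notation. There are smooth open sets $\omega^n\Subset\omega$, with orthonormal Dirichlet eigenfunctions $\phi_1,\phi_2,\ldots$ depending on $n$, and lengths $L^n\to\infty$, such that the cones
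$C^n=\{r\theta:1<r<L^n,\ \theta\in\omega^n\}$ have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\lambda_1(C^n)>\mu$, and $\phi_1\to h$ in $H^{1/2}(\Sph)$.
\item For $\lambda\le\mu$, the minimum of $q_\lambda$ among functions on $C^n$ with trace $v$ on the base and zero trace elsewhere is $\sum_\alpha b_\alpha(\lambda)\langle v,\phi_\alpha\rangle^2$, where
\[
b_1(\mu)=\beta,\qquad\inf_{\alpha\ge2}b_\alpha(\mu)\to\infty,\qquad
\inf_{\alpha\ge1}b_\alpha(\lambda)\to\infty\quad\text{for fixed }\lambda<\mu .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The potential $W=n+\Delta_{\Sph}h/h$ is bounded, and it is nonnegative for large $n$. The operator $-\Delta_{\Sph}+W$ on $\omega$ has ground state $h$, first eigenvalue $n$, and a positive spectral gap independent of $n$. Approximate it by the theorem just quoted, and then exhaust the resulting sets by smooth ones. For fixed $n$, the ground states converge to $h$ in $L^2$ and are bounded in $H^1$, so they converge in $H^{1/2}$. A diagonal choice gives $\omega^n$ such that $\phi_1\to h$ in $H^{1/2}$, and whose eigenvalues $\eta_\alpha$ satisfy
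\[
\eta_1\to\infty,\qquad\eta_2-\eta_1\ge c_0>0 .
\]

Let $L^*$ be the length for which the cone over $\omega^n$ has first eigenvalue $\mu$. For $1<L<L^*$, separation of variables gives the formula in (b), with
\begin{gather*}
b_\alpha(\lambda)=\min\{e_{\eta_\alpha,\lambda}(f):f(1)=1,\ f(L)=0\},\\
e_{\eta,\lambda}(f)=\int_1^L\bigl(f'^2+\eta r^{-2}f^2-\lambda f^2\bigr)r^{N-1}dr .
\end{gather*}
We have $b_1(\mu)=-f'(1)/f(1)$, where $f$ solves the Euler--Lagrange equation with $f(L)=0$ and $f'(L)=-1$. This quotient is continuous in $L$. It tends to $+\infty$ as $L\downarrow1$ and to $-\infty$ as $L\uparrow L^*$. Choose $L=L^n$ with $b_1(\mu)=\beta$.

If $f(L)=0$ and $f$ vanishes beyond a fixed radius $r_0$, then for large $n$,
\begin{equation}\label{eq:short}
e_{\eta_1,\mu}(f)\ge(\eta_1r_0^{-2}-\mu)^{1/2}f(1)^2 .
\end{equation}
Since $\beta$ is fixed, this shows that $L^n\to\infty$.

In the remaining cases of (b), we have $(\eta_\alpha-\eta_1)+(\mu-\lambda)\ge c$ for a fixed $c>0$. Put $\chi_1=\cos\vartheta$ and $\chi_2=\sin\vartheta$, where $\vartheta=\min\{\sqrt c\log r,\pi/2\}$. Then $\chi_1'^2+\chi_2'^2\le cr^{-2}$, and so
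\[
e_{\eta_\alpha,\lambda}(f)\ge e_{\eta_1,\mu}(f)+c\int_1^Lf^2r^{N-3}dr
\ge e_{\eta_1,\mu}(\chi_1f)+e_{\eta_1,\mu}(\chi_2f).
\]
The last term is nonnegative, because $\chi_2f$ vanishes at both ends and $L<L^*$. When $f(1)=1$, the term before it tends to infinity by \eqref{eq:short}, uniformly in $f$ and $\alpha$.
\end{proof}

\subsection{Proof of the star-shaped theorem}

\begin{proof}[\bf Proof of Proposition~\ref{prop:cones}]
Consider radial fields $X=\chi(r)\xi(\theta)x$. Here $\chi\in C_c^\infty(0,\infty)$ equals one near the range of $R$, and $\xi\in C^\infty(\Sph)$ vanishes near $\bigcup_i\overline{\omega_i}$. For small $\xi$, the map $\id+X$ multiplies the radial function by $1+\xi$. Extend $\mathcal H_\Omega(X)$ by one more block, defined by \eqref{eq:H} with $g_1,\ldots,g_m$ and $\mu$. Since $x\cdot\nu>0$, Lemma~\ref{lem:data}(b) and \eqref{eq:Hadamard} provide a correcting family $X_p$ of radial fields for this extended map.

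Let $\widehat\Omega_n$ be the union of $\Omega$, the cones $C_i^n$, and their bases $\omega_i^n$. The maps $\Psi_p$ fix the cones. For $\lambda\le\mu$, the form $q_\lambda$ is positive definite on $H_0^1(C_i^n)$. Minimizing over the cones, we see that $q_\lambda$ on $H_0^1(\Psi_p(\widehat\Omega_n))$ has the same index and nullity as
\[
q_\lambda^{n,p}(v)=q_\lambda(v)+\sum_{i,\alpha}b_{i,\alpha}(\lambda)\langle v,\phi_{i,\alpha}\rangle^2_{L^2(\Sigma)} .
\]
The domain of this form consists of those $v\in H^1(\Psi_p(\Omega))$ whose trace vanishes off $\bigcup_i\omega_i^n$ and for which the sum is finite. Its null vectors are the restrictions of the eigenfunctions with eigenvalue $\lambda$.

We claim that these forms converge in the sense of (A1), to $q_\lambda$ on $H_0^1$ if $\lambda<\mu$, and to $q^\sharp$ if $\lambda=\mu$. Take $p=0$ first. For large $n$, the only coefficients that may be negative are the fixed numbers $\beta_i$. By the trace inequality, a sequence with bounded form and bounded $L^2$ norm is therefore bounded in $H^1$. Along a subsequence its traces converge in $L^2(\partial\Omega)$. By Lemma~\ref{lem:cone}, the limit trace is zero if $\lambda<\mu$, and lies in $\operatorname{span}\{h_i\}$ if $\lambda=\mu$. Lower semicontinuity now gives the lower bound. Functions in $H_0^1$ need no approximation. For $v\in\mathcal V$, add to $v$ the harmonic extension of $\sum_i\langle v,h_i\rangle(\phi_{i,1}-h_i)$. This extension tends to zero in $H^1$, and we obtain a recovery sequence.

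The same argument works along any convergent sequence of small parameters $p$, since $\Psi_p$ is the identity near the $\omega_i$. Thus the resolvents converge in norm, uniformly in $p$. For the same reason, the derivation of \eqref{eq:Mlinear} applies to the limit forms.

Apply Remark~\ref{rem:forms} with $\lambda\in\{\lambda_1,\ldots,\lambda_k,\mu\}$. We obtain $p_n\to0$ such that $\Psi_{p_n}(\widehat\Omega_n)$ has exactly $k$ eigenvalues below $\mu$, namely $\lambda_1,\ldots,\lambda_k$, and has $\mu$ as an eigenvalue of multiplicity $m$. By (A3), its eigenfunctions converge in $C^1$ to $u_a$ and $g_i$ on the support of the fields $X_p$. Hence it is $(k+m)$-stable, and $\mathcal H$ is onto on these fields.

It remains to smooth this domain, with $n$ fixed. On $\omega_i^n$, replace its radial function $L_i^n$ by $1+(L_i^n-1)\zeta_i$. Here $\zeta_i\in C_c^\infty(\omega_i^n)$ takes values in $[0,1]$ and equals one on larger and larger compact sets. These domains converge by (A2). Lemma~\ref{lem:correct} restores the eigenvalues by an arbitrarily small radial field, which again vanishes over the $\omega_i$. The resulting domain $\Omega_n$ has all the stated properties, with $\rho_n=L_1^n$.
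\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:star}]
Start with $\Omega_0=\B$ and apply Proposition~\ref{prop:cones} with $m=m_1,m_2,\ldots$ in turn. We obtain $s_j$-stable domains $\Omega_j\in\mathcal D_N$ whose first $s_j$ eigenvalues are as in \eqref{eq:realize}, with numbers $\mu_i$ independent of $j$. We may arrange that
\[
R_j=e^{\xi_j}\widetilde R_j,\qquad\|\xi_j\|_{C^j}\le2^{-j},\qquad R_j\ge j\quad\text{on }\Sigma_j,
\]
where the caps $\Sigma_j\Subset\Sigma_{j-1}$ shrink to a point $\theta_\infty$. Here $\widetilde R_j\ge R_{j-1}$, with equality outside $\Sigma_{j-1}$.

The functions $\exp(-2^{-j})R_j$ increase to a limit $R$. Outside $\Sigma_j$ we have $R=R_j\exp\sum_{i>j}\xi_i$, so $R$ is smooth away from $\theta_\infty$. Also $R\to\infty$ at $\theta_\infty$. The domain $\Omega$ in \eqref{eq:star} is the increasing union of the domains $\exp(-2^{-j})\Omega_j$. By the min--max principle, $\lambda_k(\Omega)=\lim_j\lambda_k(\Omega_j)$ for every $k$. This is \eqref{eq:realize}.
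\end{proof}

\section{Splitting and inserting eigenvalues}\label{sec:surgery}

Let $\Omega$ be a smooth bounded open set, and let $U$ be a bounded open set. We say that $\Omega$ is a \emph{limit within $U$} of smooth open sets $\Omega_n$ if $\Omega_n\to\Omega$ and $\Omega_n=\Psi_n(\widetilde\Omega_n)$. Here $\widetilde\Omega_n$ agrees with $\Omega$ outside a compact subset of $U$, and the $\Psi_n$ are compactly supported diffeomorphisms tending to the identity in every $C^r$ norm. By a diagonal argument, such approximations can be composed, with $U$ replaced by $\Psi_n(U)$ in the second one. We make this replacement without further comment.

\subsection{Making the next eigenvalue simple}

\begin{proposition}\label{prop:split}
Let $\Omega$ be a smooth bounded $k$-stable domain, and let $U$ meet $\partial\Omega$. Then $\Omega$ is a limit within $U$ of $(k+1)$-stable domains with the same first $k$ eigenvalues. In particular, their $(k+1)$-st eigenvalue is eventually simple.
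\end{proposition}

\begin{proof}
We use induction on the multiplicity $d$ of $\lambda=\lambda_{k+1}(\Omega)$. Let $u$ be a normalized eigenfunction for $\lambda$. By unique continuation, after changing its sign if necessary, $\dn u(y)<0$ at some $y\in\partial\Omega\cap U$. Choose a small ball $V\Subset U$ about $y$ and a correcting family vanishing near $\overline V$, such that $\lambda_1(V)>2\lambda$ and $u\ge c\dist(\cdot,\partial\Omega)$ on $\Omega\cap\overline V$.

\textbf{The tail.} Let $\eps=\eps_n\to0$. Attach at $y$ a smooth tube of radius $\eps$, closed at its far end, which winds through a cube of side $\eps^{1/4}$. The cube lies outside $\overline\Omega$, within distance $C\eps^{1/4}$ of $y$. The tube can be chosen to contain, one after another, $J\ge c\eps^{-3N/4}$ disjoint straight cylinders $Z_1,\ldots,Z_J$ of length $4\eps$. Since $N\ge3$, we have $J\eps^2\to\infty$.

These domains converge to $\Omega$ by (A2). Let $\Omega_n$ be their corrections given by Lemma~\ref{lem:correct}. If the multiplicity of $\lambda^n=\lambda_{k+1}(\Omega_n)$ is less than $d$ for infinitely many $n$, we are done by induction. So assume that it equals $d$. Then we can choose orthonormal eigenfunctions $u_a^n$ of $\Omega_n$ with $u^n:=u^n_{k+1}\to u$.

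Fix $a\le k$. By (A3), we have $u^n>0$ and $|u_a^n|\le Cu^n$ on $\Omega\cap\partial V$. The maximum principle (A4) extends both inequalities to $\Omega_n\cap V$, since a positive $u^n$ is a supersolution of $-\Delta-\lambda_a$. Let $A_i$ be the part of the tail beyond the middle cross-section of $Z_i$, and put $\kappa_i=\sup_{A_i}|u_a^n|/u^n\le C$. On $Z_{i+1}$, the functions $w=\kappa_iu^n\pm u_a^n$ satisfy
\[
w\ge0,\qquad-\Delta w=\lambda_aw+(\lambda^n-\lambda_a)\kappa_iu^n\ge c\kappa_iu^n .
\]
Let $o$ be the center of $Z_{i+1}$, and let $\varrho$ be the distance to its lateral boundary, divided by $\eps$. After rescaling to a fixed cylinder, Harnack's inequality and Hopf's lemma give $w\ge c\eps^2\kappa_iu^n(o)\varrho$ on the middle cross-section.

Carleson's estimate \cite{CFMS} says that a positive harmonic function vanishing on a Lipschitz boundary portion is bounded, near any compact part of that portion, by a constant times its value at a fixed interior point. Apply it to $e^{\sqrt{\lambda^n}s}u^n(x)$, which is harmonic in $(x,s)$. Together with the boundary gradient estimate, it gives $u^n\le Cu^n(o)\varrho$ on the middle cross-section.

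Hence $|u_a^n|\le(1-c\eps^2)\kappa_iu^n$ on this cross-section, and therefore on $A_{i+1}$ by (A4). It follows that $\kappa_J\le C(1-c\eps^2)^{J-1}\to0$. At the tip $z_n$ of the tail, $\dn u^n(z_n)\ne0$ by Hopf's lemma, and
\begin{equation}\label{eq:tip}
\dn u_a^n(z_n)=o\bigl(|\dn u^n(z_n)|\bigr),\qquad a\le k .
\end{equation}

\textbf{Moving the tip.} Consider $\mathcal H_{\Omega_n}$ for the first $k+d$ eigenvalues. By \eqref{eq:Hadamard} and \eqref{eq:tip}, a suitably normalized field concentrated at $z_n$ gives a matrix whose first $k$ rows are $o(1)$, and whose last $d\times d$ block is a rank-one projection up to $o(1)$. Subtract $X_p$ for a suitable $p=o(1)$. We obtain a field $Y$ for which the first $k$ rows vanish, while the last block is still a rank-one projection up to $o(1)$. Fix a large $n$.

If $d=1$, the field $Y$ shows that $\Omega_n$ is $(k+1)$-stable. If $d\ge2$, apply the implicit function theorem to the $k\times k$ matrix $M$ based at $\Omega_n$. It gives $p(\tau)=o(\tau)$ such that $(\id+\tau Y+X_{p(\tau)})(\Omega_n)$ is $k$-stable with the same first $k$ eigenvalues. By (A5), one of the next $d$ eigenvalues has derivative close to $1$ at $\tau=0$, and the others have derivatives close to $0$. For small $\tau>0$ the multiplicity of $\lambda_{k+1}$ is thus less than $d$, and the induction hypothesis applies.
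\end{proof}

\subsection{Inserting one eigenvalue}

\begin{proposition}\label{prop:insert}
Let $\Omega$ be a smooth bounded $k$-stable domain, and let $\lambda_k(\Omega)\le\mu<\lambda_{k+1}(\Omega)$. Let $U$ be a bounded domain with $\lambda_1(\Omega\cap U)<\mu$, and let $B\Subset U\setminus\overline\Omega$ be a ball with $\lambda_1(B)=\mu$. Then $\Omega\cup B$ is a limit within $U$ of connected $(k+1)$-stable sets whose first $k+1$ eigenvalues are $\lambda_1(\Omega),\ldots,\lambda_k(\Omega),\mu$.
\end{proposition}

\begin{proof}
If $\mu>\lambda_k$, then $\Omega\cup B$ is $(k+1)$-stable. We join $B$ to $\Omega$ by one thin tube in $U$ and apply Lemma~\ref{lem:correct}. So assume that $\mu=\lambda_k$. Let $E$ be its eigenspace on $\Omega$, let $d=\dim E$, and let $\psi>0$ be the normalized ground state of $B$.

\textbf{Step 1: Points with prescribed signs.} Every nonzero $u\in E$ takes both signs in $\Omega\cap U$. Otherwise, by analyticity and the strong maximum principle, $u$ or $-u$ would be a positive solution there, which would imply $\lambda_1(\Omega\cap U)\ge\mu$. Thus $0$ is an interior point of the convex hull of finitely many evaluation functionals $\delta_x\in E^*$, $x\in\Omega\cap U$.

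By analyticity, we may move these points slightly so that any $d$ of the functionals are independent. Carath\'eodory's theorem then gives points $x_0,\ldots,x_d$ and numbers $\alpha_l>0$ with $\sum_l\alpha_l\delta_{x_l}=0$. The map $u\mapsto(\alpha_lu(x_l))_l$ is an isomorphism from $E$ onto the vectors with sum zero. Define $w_i\in E$ by $\alpha_lw_i(x_l)=1-(d+1)\delta_{il}$. Then $w_0,\ldots,w_d$ span $E$, their sum is zero, and $w_i(x_l)>0$ for $l\ne i$.

We move these signs to the boundary in two stages. Each stage uses (A2) and Lemma~\ref{lem:correct}, with fields vanishing near $\overline B$, and carries the $w_i$ along by the linear map $u_a\mapsto v_a$.

First remove a tiny closed ball about each $x_l$, and correct with fields vanishing near these points. For $l\ne i$, the new $w_i$ is positive on a fixed small sphere about $x_l$. By (A4) and Hopf's lemma, $\dn w_i<0$ on the boundary of the $l$-th cavity. Choose a point $y_l$ on that boundary.

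Next choose disjoint smooth arcs $\gamma_l\subset U$ from $\partial B$ to $y_l$. We require that they be transversal to $\partial B\cup\partial\Omega$, meet $\overline B$ only at their initial points, and reach $y_l$ from inside the cavity. Drill thin smooth tunnels along the finitely many subarcs lying in $\Omega$, and correct with fields vanishing near the arcs. Since $N\ge3$, the domain stays connected. The signs at $y_l$ persist by (A3). We may therefore assume that $\gamma_l\cap\overline\Omega=\{y_l\}$ and
\begin{equation}\label{eq:signs}
E=\operatorname{span}\{w_0,\ldots,w_d\},\qquad\sum_iw_i=0,\qquad\dn w_i(y_l)<0\quad(l\ne i).
\end{equation}

\textbf{Step 2: A family of domains.} Choose coordinates $(z',z_N)$ near $\gamma_l$ in which $\gamma_l=\{0\}\times[-1,1]$ and $\Omega\cup B=\{|z_N|>1\}$. Let
\[
Z_l(\tau)=\{|z_N|\le1,\ |z'|<\tau\varphi(z_N)\},
\]
where the fixed bounded profile $\varphi>0$ makes the junctions smooth. In particular, $Z_l(0)=\varnothing$.

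We use the system \eqref{eq:Grushin} based at $\Omega\cup B$, with the eigenfunctions $u_1,\ldots,u_k,\psi$ and with $f_a\in C_c^\infty(\Omega)$, $f_\psi\in C_c^\infty(B)$. We extend $v$ and $M$ linearly in the eigenfunctions. The matrix $M$ is determined by the numbers
\[
b_i=M(w_i,\psi),\qquad\text{which satisfy}\qquad\sum_ib_i=0,
\]
and by a part $M'\in\mathcal S\oplus\R$, consisting of the entries $M_{ab}$ and $M(\psi,\psi)$. Since $\Omega$ and $B$ are separately stable, there are fields $X_p$, $p\in\mathcal S\oplus\R$, vanishing near the arcs, such that $M'(\Psi_p(\Omega\cup B))=p+o(|p|)$. For $t$ in the simplex $\triangle=\{t_l\ge0,\ \sum_lt_l=1\}$, put
\[
\Omega_{\eps,t,p}=\Psi_p(\Omega\cup B)\cup\bigcup_lZ_l(\eps t_l).
\]
By (A2), this family is continuous, also where some $\eps t_l$ vanish.

Let $V_l$ and $V_l'$ be small balls about $y_l$ and about the other end of $\gamma_l$. We choose them away from the supports of $f_a$, $f_\psi$ and $X_p$, with first eigenvalues greater than $\mu$, and so that $w_i\ge c\dist(\cdot,\partial\Omega)$ on $\Omega\cap\overline{V_l}$ for $i\ne l$.

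\textbf{Step 3: Cancelling the coupling.} We claim that, for small $\eps>0$ and small $p$,
\begin{equation}\label{eq:face}
t_i=0\quad\Longrightarrow\quad b_i<0 .
\end{equation}
Let $I=\{l:t_l>0\}$, so that $i\notin I$, and put
\[
A=\Psi_p(B)\cup\bigcup_{l\in I}\bigl(Z_l(\eps t_l)\cup(\Omega\cap V_l)\bigr),\qquad
\Gamma=\bigcup_{l\in I}\Omega\cap\partial V_l .
\]
Then $A$ is a domain, and $\Gamma$ is its relative boundary in $\Omega_{\eps,t,p}$. Let $v$ be the solution of \eqref{eq:Grushin} corresponding to $w_i$. By \eqref{eq:Grushin} and (A3),
\[
(-\Delta-\mu)v=b_if_\psi\quad\text{in }A,\qquad\langle v,f_\psi\rangle=0,\qquad v>0\quad\text{on }\Gamma .
\]

As $(\eps,p)\to0$, the set $A$ converges to $A_0=B\cup\bigcup_{l\in I}(\Omega\cap V_l)$, uniformly in $t$ for each of the finitely many sets $I$. The number $\mu$ is the simple first eigenvalue of $A_0$. Applying \eqref{eq:Grushin} based at $A_0$, we obtain $\phi\in H_0^1(A)$ close to $\psi$, and a number $c'$, with
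\[
(-\Delta-\mu)\phi=c'f_\psi\quad\text{in }A,\qquad\langle\phi,f_\psi\rangle=1 .
\]
By (A3), $\phi>0$ on a fixed closed ball $F\subset B$ containing the support of $f_\psi$. Since $\lambda_1(A\setminus F)\to\lambda_1(A_0\setminus F)>\mu$, (A4) gives $\phi>0$ in $A$. Hence $\dn\phi<0$ on $\Gamma$.

Extended by zero, $\phi$ satisfies $(-\Delta-\mu)\phi=c'f_\psi+\dn\phi\,dS|_\Gamma$ in $\Omega_{\eps,t,p}$. The last term is a negative measure in $H^{-1}$, so it may be tested against $v$. We conclude that
\[
b_i=q_\mu(v,\phi)=\int_\Gamma v\,\dn\phi\,dS<0,
\]
which proves \eqref{eq:face}.

Write $b_i^-=\max\{-b_i,0\}$. For small $r$, and then small $\eps$, the continuous map
\[
(p,t)\longmapsto\Bigl(p-M',\ \frac{t+b^-}{1+\sum_lb_l^-}\Bigr)
\]
sends $\{|p|\le r\}\times\triangle$ into itself. At a fixed point, $M'=0$ and $t_i\sum_lb_l^-=b_i^-$ for all $i$. Suppose that $b\ne0$. Since $\sum_ib_i=0$, we have $\sum_lb_l^->0$ and $b_i>0$ for some $i$. Then $t_i=0$, contrary to \eqref{eq:face}. Thus $M=0$, and \eqref{eq:face} shows that every $t_l$ is positive. Letting $r\to0$, we obtain connected smooth sets $\Omega_n\to\Omega\cup B$. By \eqref{eq:Mzero}, they have the required eigenvalues. Also $\lambda_{k+2}(\Omega_n)>\mu$ for large $n$.

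\textbf{Step 4: Stability.} Let $u_a^n\to u_a$ and $\psi^n\to\psi$ be the eigenfunctions given by \eqref{eq:Grushin}. Suppose that infinitely many $\Omega_n$ are not $(k+1)$-stable. Then
\begin{equation}\label{eq:relation}
Q_n(\dn u_1^n,\ldots,\dn u_k^n)+\dn e^n\,\dn\psi^n+\kappa_n(\dn\psi^n)^2=0\qquad\text{on }\partial\Omega_n .
\end{equation}
Here $Q_n$ is the quadratic form of a matrix in $\mathcal S$, $e^n$ is a combination of the $u_a^n$ with $\lambda_a=\mu$, and the vector of all coefficients has norm one. Pass to a subsequence along which the coefficients converge. Taking limits by (A3) on $\partial\Omega\setminus\{y_0,\ldots,y_d\}$ gives $Q_n\to0$, because $\Omega$ is stable. Taking limits on $\partial B$ gives $\kappa_n\to0$. Hence $e^n\to e\in E\setminus\{0\}$.

By \eqref{eq:signs}, we can write $e=\sum_ic_iw_i$ with all $c_i\ge0$ and with $c_l=0$ for some $l$. Then $e\ge c\dist(\cdot,\partial\Omega)$ on $\Omega\cap\overline{V_l}$. Let $Y_n$ be the union of the $l$-th tube, $\Omega\cap V_l$ and $B\cap V_l'$, and put $h=e^n+\psi^n$. By (A3), we have $h>0$ and $|u_a^n|\le Ch$ on $\Omega\cap\partial V_l$ and on $B\cap\partial V_l'$. Since $\lambda_1(Y_n)>\mu$ for large $n$, (A4) extends these inequalities to $Y_n$. Therefore
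\[
\dn h<0,\qquad|\dn u_a^n|\le C|\dn h|\qquad\text{on the connected set }\partial\Omega_n\cap\overline{Y_n}.
\]
The continuous function $\dn\psi^n/\dn h$ is close to $0$ at one end of this set and close to $1$ at the other. So it equals $1/2$ at some point. Dividing \eqref{eq:relation} by $(\dn h)^2$ at that point gives $1/4+o(1)=0$, a contradiction.
\end{proof}

\section{Exact spectra and prescribed multiplicities}\label{sec:finish}

\subsection{Restoring the topology}\label{sec:fingers}

A \emph{finger} in a smooth domain $G'$ is a closed ball in $G'$, joined to $\partial G'$ by a thin tube about an arc, with the edges rounded off. Removing a finger does not change the diffeomorphism type. Indeed, retracting along the arc gives a diffeomorphism of $\R^N$, supported near the finger, that maps one domain onto the other.

Let $G\subset G'$ be smooth bounded domains. By Vitali's theorem, almost all of $G'\setminus G$ is covered by disjoint closed balls contained in it. Removing a large finite number of these balls from $G'$ gives a domain close to $G$, by (A2). Joining them to $\partial G'$ by very thin disjoint tubes changes it little, again by (A2). Thus \emph{$G$ is a limit of domains obtained from $G'$ by removing finitely many disjoint fingers.}

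\begin{proof}[\bf Proof of Theorem~\ref{thm:values}]
We construct, for $i=1,\ldots,k$, a smooth $i$-stable domain with first eigenvalues $a_1,\ldots,a_i$ and with $\lambda_{i+1}>a_k$. For $i=1$, take a ball; its second eigenvalue is $\Lambda_Na_1>a_k$. To pass from $i$ to $i+1$, apply Proposition~\ref{prop:insert} with $\mu=a_{i+1}$ and with $U$ a large ball. The inequality $\lambda_{i+2}>a_k$ holds for close approximations, because $\lambda_2(B)=\Lambda_Na_{i+1}>a_k$. Finally, approximate the $k$-th domain by a large ball with fingers removed, and apply Lemma~\ref{lem:correct}.
\end{proof}

\subsection{Proof of the theorem on discrete spectra}

\begin{proof}[\bf Proof of Theorem~\ref{thm:discrete}]
We treat the two cases together.

\textbf{Step 1: The ambient domain.} In case (i), put
\[
D=\{x_1>x_2^2+\cdots+x_N^2\},\qquad c_l=100\,l,\qquad r_j=1 .
\]
In case (ii), for a large $\rho$ to be fixed, put
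\[
D=\B_\rho,\qquad c_l=\rho(1-2^{1-l}),\qquad r_j=\min\{1,C_0\rho\,s_{j-1}^{-1/N}\}.
\]
Using Weyl's law for the ball, we choose $C_0=C_0(N)$ so that a ball with first eigenvalue at least $\lambda_k(\B_{2\rho})$ has radius at most $C_0\rho k^{-1/N}$. The hyperplanes $x_1=c_l$, $l\ge0$, cut $D$ into open slices. Let $U_l=D\cap\{x_1>c_l\}$. As $l\to\infty$, these sets leave every compact set in case (i), and shrink to one boundary point in case (ii).

We reserve open balls, called \emph{sites}: one of radius $1$ for level $0$, and $m_j-1$ of radius $2r_j$ for each level $j\ge1$. Their closures must be disjoint and each must lie in a slice, with only finitely many in each slice. In case (i), put each site in its own slice.

In case (ii), \eqref{eq:sum} implies $s_{j-1}/s_j\to1$. By dominated convergence, the total volume of the sites is $o(\rho^N)$ as $\rho\to\infty$. The $l$-th slice contains a cube of side $c2^{-l}\rho$. It therefore has room for any finite family of balls of total volume at most $c'2^{-lN}\rho^N$: enclose the balls in dyadic cubes, and insert these in order of decreasing size. Fix $\rho$ so that the total volume is at most $c'\rho^N$. Divide the sites into consecutive finite groups, numbered from $0$, such that the groups from the $l$-th on have total volume at most $c'2^{-lN}\rho^N$. Place the $l$-th group in the $l$-th slice.

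For $l\ge1$, let $D_l\subset D$ be a smooth bounded convex domain obtained by truncating $D$ just beyond $x_1=c_l$, so that it meets no site of $U_l$. A \emph{standard domain of order $l$} is $D_l$ with finitely many disjoint fingers removed, none of which touches a hyperplane $x_1=c_i$.

\textbf{Step 2: The induction.} We construct $\Omega_j=\Theta_j(G_j)$, $j\ge0$, with the following properties.
\begin{itemize}
\item $G_j$ is a standard domain of order at least $j+1$, disjoint from the sites of levels greater than $j$.
\item $\Theta_j$ is a diffeomorphism of $\R^N$, and $\|\Theta_j-\Theta_{j-1}\|_{C^{j+1}}\le2^{-j-3}$, where $\Theta_{-1}=\id$.
\item $\Omega_j$ is $s_j$-stable, and its first $s_j$ eigenvalues are as in \eqref{eq:realize}, with numbers $\mu_i$ independent of $j$ and with $\mu_0=\lambda_1(\B)$.
\end{itemize}
Every intermediate domain is also written as $\Theta(G)$, with all the correcting diffeomorphisms absorbed in $\Theta$. We always keep $\|\Theta-\id\|_{C^1}\le1/4$.

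The domain $G_{l-1}$ meets $U_l$. Once it has been constructed, we fix $\kappa_l$ such that
\begin{equation}\label{eq:kappa}
\lambda_1\bigl(\Theta(G\cap U_l)\bigr)<\kappa_l .
\end{equation}
By (A2), this inequality survives sufficiently close approximations. We preserve it in all later operations, which imposes finitely many conditions on each of them.

To obtain $\Omega_0$, start from the site of level $0$ and apply operation (3) below with $l=0$ and large $l'$. Now let $j\ge1$. Let $l=l(j)$ be the largest $l\le j$ such that $\kappa_l\le\mu_{j-1}$ and $U_l$ contains all sites of levels at least $j$. If there is no such $l\ge1$, put $l=0$. Choose $l'\ge j+1$ so that $\{x_1<c_{l'}\}$ contains $\overline{G_{j-1}}$ and the sites of level $j$.

In operations (1) and (2), we work within $\Theta(U)$. Here $U$ is $U_l\cap\{x_1<c_{l'}\}$ with the closures of the unused sites removed, except for the site about to be used. This set is connected. At the start it meets both $G$ and its complement, so it meets $\partial G$.

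(1) Apply Proposition~\ref{prop:split} with $k=s_{j-1}$. Call the resulting simple $(k+1)$-st eigenvalue $\mu_j$.

(2) Apply Proposition~\ref{prop:insert} with $\mu=\mu_j$, once for each of the $m_j-1$ sites $S$ of level $j$. We check its hypotheses. A ball $B$ with $\lambda_1(B)=\mu_j$ has radius at most $r_j$. This follows from $\mu_j>\lambda_1(\B)$ and, in case (ii), from $\Theta(G)\subset\B_{2\rho}$. So we can place $B\Subset\Theta(S)$. Moreover, $G\cap U=G\cap U_l$. Hence $\lambda_1(\Theta(G\cap U))<\mu_j$, by \eqref{eq:kappa} if $l\ge1$, and because $\mu_0<\mu_j$ if $l=0$. We preserve the inclusion $B\Subset\Theta(S)$ in all later operations, so all inserted balls are disjoint. Let $\mathcal B_j$ be the set of balls inserted at level $j$.

(3) Let $G'$ be $D_{l'}$ with those fingers of $G_{j-1}$ removed that lie in $\{x_1<c_l\}$. Then $G\subset G'$ and $G'\setminus G\subset U_l$. Approximate $G$ as in Section~\ref{sec:fingers}, keeping each new finger in a single slice of $U_l$. Include among the removed balls the closures of all unused sites in $D_{l'}$. Lemma~\ref{lem:correct} then gives $\Omega_j=\Theta_j(G_j)$.

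We choose the approximations so close that, in addition,
\begin{equation}\label{eq:steps}
\Bigl\|T_{\Omega_j}-T_{\Omega_{j-1}}-\sum_{B\in\mathcal B_j}T_B\Bigr\|\le2^{-j},\qquad j\ge1 .
\end{equation}

\textbf{Step 3: The eigenvalues tend to infinity.} Suppose instead that $\mu_j\uparrow\mu_\infty<\infty$. Since $\Lambda_N>1$, we can choose $J$ such that
\[
(1+\Lambda_N\mu_J)^{-1}+2^{1-J}<(1+\mu_\infty)^{-1}.
\]
The compact operator $T_{\Omega_J}$ is within $2^{-J}$ of an operator of some finite rank $n_0$. Each ball inserted after level $J$ has second eigenvalue at least $\Lambda_N\mu_J$, and the balls are disjoint. By \eqref{eq:steps}, for $j>J$ the operator $T_{\Omega_j}$ is therefore at distance less than $(1+\mu_\infty)^{-1}$ from an operator of rank at most
\[
n_0+\sum_{i=1}^j(m_i-1)=n_0+s_j-1-j .
\]
But $T_{\Omega_j}$ has $s_j$ eigenvalues greater than $(1+\mu_\infty)^{-1}$. This is impossible for large $j$. Hence $\mu_j\to\infty$, and consequently $l(j)\to\infty$.

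\textbf{Step 4: The limit domain.} Since $l(j)\to\infty$, the fingers in each slice are eventually unchanged. Let $G$ be $D$ with these final fingers removed. The maps $\Theta_j$ converge smoothly to a diffeomorphism $\Theta$. Put $\Omega=\Theta(G)$.

The diffeomorphisms that remove the fingers can be given disjoint supports. These supports escape to infinity in case (i), and shrink to one point in case (ii). Their composition shows that $\Omega$ has the stated shape.

Since $\mu_j\to\infty$ and the balls are disjoint, \eqref{eq:steps} shows that $T_{\Omega_j}$ converges in norm to a compact operator $T$. We check that $T=T_\Omega$. For $f\in L^2$, the functions $T_{\Omega_j}f$ converge weakly in $H^1$ to $u=Tf$. Every compact subset of $\Omega$ lies in $\Omega_j$ for large $j$, so $-\Delta u+u=f$ in $\Omega$.

Let $\chi\in C_c^\infty(\R^N)$, vanishing near the exceptional point in case (ii). For large $j$, the sets $G_j$ and $G$ agree near the support of $\chi$. Hence $\chi\cdot(u\circ\Theta)\in H_0^1(G)$. Since a point has zero capacity, we may let $\chi\to1$, and we find $u\in H_0^1(\Omega)$. Thus $T=T_\Omega$. So $\Omega$ has discrete spectrum, and $\lambda_k(\Omega)=\lim_j\lambda_k(\Omega_j)$ for all $k$. This proves \eqref{eq:realize}.
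\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:weyl}]
Choose indices $k_n\ge2$ with $k_{n+1}>2k_n$ and $\eps_{k_n}\le2^{-n}$. Prescribe an eigenvalue of multiplicity $\lceil\eps_{k_n}k_n\rceil$ starting at each index $k_n$, and let all other eigenvalues be simple. The sum in \eqref{eq:sum} is at most $\sum_n2^{-n}$, so Theorem~\ref{thm:discrete}(ii) applies.
\end{proof}

\section{Eigenvalue ratios on star-shaped domains}\label{sec:gap}

The proof below combines a standard commutator sum rule (see \cite{HS}) with the commutation relation between dilations and $\log|x|$. It is in the spirit of the argument of Lieb, Schultz and Mattis \cite{LSM}, with dilations in place of translations.

\begin{proof}[\bf Proof of Theorem~\ref{thm:gap}]
Let $\Omega$ be star-shaped about $0\in\Omega$. Exhausting it by the sets $\Omega\cap\B_r$, we may assume that it is bounded. Rescale so that $\lambda_k=1$, and assume that $\gamma=\lambda_{k+1}-1>0$. The Payne--P\'olya--Weinberger inequality (see \cite{HS}) gives $\gamma\le4/N$. Let $P$ be the orthogonal projection in $L^2(\R^N)$ onto $\operatorname{span}\{u_1,\ldots,u_k\}$, and let $P'=I-P$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

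Let $t$ be multiplication by $\log|x|$. Since $N\ge3$ and $u_a$ is smooth near $0$, the functions $tu_a$ and $t^2u_a$ belong to $H_0^1(\Omega)$. Testing the equation with $t^2u_a$ gives $q_{\lambda_a}(tu_a)=\int|x|^{-2}u_a^2$. Expand in eigenfunctions and sum over $a\le k$. The terms with both indices at most $k$ cancel, and so
\[
\gamma\|P'tP\|_2^2\le\sum_{a\le k<b}(\lambda_b-\lambda_a)\langle tu_a,u_b\rangle^2=\int|x|^{-2}\sum_{a\le k}u_a^2\,dx .
\]
Comparison with the free heat kernel at time $1$ gives $\sum_{a\le k}u_a^2\le e(4\pi)^{-N/2}$. Splitting the integral at $|x|=k^{1/N}$, we obtain
\begin{equation}\label{eq:tbound}
\|P'tP\|_2^2\le C\gamma^{-1}k^{1-2/N}.
\end{equation}

Next let $\sigma=(1+\gamma/2)^{1/2}$ and $Sv(x)=\sigma^{N/2}v(\sigma x)$. The operator $S$ is unitary on $L^2(\R^N)$. It maps $H_0^1(\Omega)$ into itself, because $\Omega$ is star-shaped. On the range of $P$, put $S_0=PSP$ and $A=\operatorname{diag}(\lambda_{k+1}-\lambda_a)\ge\gamma$. For $v$ in this range,
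\[
\lambda_{k+1}\|v\|^2-\langle AS_0v,S_0v\rangle\le\|\nabla Sv\|^2=\sigma^2\|\nabla v\|^2\le\|\nabla v\|^2+\frac\gamma2\|v\|^2 .
\]
This says that $S_0^*AS_0\ge A'$, where $A'=A-\gamma/2\ge\gamma/2$. In particular, $S_0$ is invertible. Conjugating by $S_0^{-1}$ and taking traces gives
\[
\tr\bigl[A'\bigl((S_0^*S_0)^{-1}-I\bigr)\bigr]\le\tr(A-A')=\frac{k\gamma}2 .
\]
Since $(S_0^*S_0)^{-1}\ge I$ and $A'\ge\gamma/2$, it follows that
\begin{equation}\label{eq:Sbound}
\|S_0^{-1}\|_2^2\le2k .
\end{equation}

Finally, $St-tS=(\log\sigma)S$. With $t_0=PtP$, this gives
\[
(\log\sigma)S_0=S_0t_0-t_0S_0+PSP'tP-PtP'SP .
\]
Multiply by $S_0^{-1}$ and take the trace. The first two terms on the right cancel. By \eqref{eq:tbound} and \eqref{eq:Sbound},
\[
k\log\sigma\le2\|S_0^{-1}\|_2\|P'tP\|_2\le C\gamma^{-1/2}k^{1-1/N}.
\]
Since $\log\sigma\ge c\gamma$, we obtain $\gamma\le Ck^{-2/(3N)}$.

If $\Omega$ realizes $(m_j)$, then $\mu_{j+1}\le(1+Cs_j^{-2/(3N)})\mu_j$. When $\sum_js_j^{-2/(3N)}<\infty$, the $\mu_j$ are bounded, so the spectrum is not discrete.
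\end{proof}

\appendix

\section{Domain convergence and spectral perturbation}\label{sec:app}

We list the standard facts used above. For (A1) and (A2), see \cite{Daners}, \cite[Chapter 3]{HP} and \cite{Mosco}. For (A5), see \cite[Chapter 5]{HP} and \cite[Chapter VII]{Kato}.

\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item Let $q_n$ and $q$ be closed quadratic forms on subspaces of $L^2(\R^N)$, extended by $+\infty$. Suppose that, for some $c$, we have $q_n(v)+c\|v\|^2\ge\|v\|^2$, and that the sets $\{q_n(v)+c\|v\|^2\le1\}$ lie in one compact subset of $L^2$. Then the resolvents, extended by zero, converge in norm if and only if two conditions hold. First, $q(v)\le\liminf q_n(v_n)$ whenever $v_n\to v$ in $L^2$. Second, every $v$ has a recovery sequence $v_n\to v$ with $q_n(v_n)\to q(v)$. In this case the eigenvalues and spectral projections converge.

\item Consequently, for open sets in a fixed ball, $\Omega_n\to\Omega$ in each of the following cases.
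\begin{itemize}
\item $\Omega$ is Lipschitz, $\Omega\subset\Omega_n$, and $|\Omega_n\setminus\Omega|\to0$.
\item $\Omega_n\subset\Omega$, and every compact subset of $\Omega\setminus\Gamma$ eventually lies in $\Omega_n$. Here $\Gamma$ is a finite union of points and smooth arcs, which has zero capacity since $N\ge3$.
\end{itemize}
If $\Omega_n\to\Omega$ and the diffeomorphisms $\Psi_n$ converge in $C^1$ to a diffeomorphism $\Psi$, then $\Psi_n(\Omega_n)\to\Psi(\Omega)$. If $\Psi=\id$ and $V$ is open, then $\limsup\lambda_1(\Omega_n\cap\Psi_n(V))\le\lambda_1(\Omega\cap V)$. This follows by cutting off a recovery sequence.

\item Let $v_n$ solve $(-\Delta-\lambda^n)v_n=f_n$, where $\lambda^n$ converges, $f_n$ converges smoothly, and $v_n$ converges in $L^2$. By elliptic estimates, the convergence is locally $C^1$ in the interior. It is also locally $C^1$ up to any boundary portion on which the $v_n$ vanish and the boundaries converge smoothly.

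\item If $\lambda<\lambda_1(A)$, $v\in H^1(A)$, $(-\Delta-\lambda)v\ge0$ in $A$, and $v\ge0$ on $\partial A$, then $v\ge0$ in $A$. In each component, $v$ is either positive or identically zero.

\item Under diffeomorphisms $\id+\tau X+o(\tau)$, with error measured in $C^1$, an eigenvalue $\lambda$ of multiplicity $d$ splits into eigenvalues $\lambda+\tau\beta_i+o(\tau)$, $i=1,\ldots,d$. Here the $\beta_i$ are the eigenvalues of the corresponding block of \eqref{eq:H}.
\end{enumerate}

\end{document}
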